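\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmrk}[thrm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pmin}{p_{\min}}
\newcommand{\pmax}{p_{\max}}
\newcommand{\tend}[1]{\xrightarrow[n\to\infty]{\mathrm{#1}}}
\newcommand{\step}[1]{\smallskip\noindent$\bullet$ \emph{#1}}

\begin{document}

\title[Branches and depth of the CGR-tree]
{Branches and insertion depth of the CGR-tree:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The CGR-tree is the digital search tree of the reversed prefixes of a
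sequence of letters. For a Markovian sequence, C\'enac, Chauvin, Ginouillac
and Pouyanne found the first order asymptotics of its shortest branch, its
longest branch and its insertion depth. We give a short proof of their
theorems by counting occurrences of words and taking union bounds.
Overlapping occurrences are handled by a single observation: a block that
copies an earlier block at a given distance is determined by the letters
before it. The chain may be periodic and may have forbidden transitions.

\medskip\noindent
\textsc{R\'esum\'e.}
C\'enac, Chauvin, Ginouillac et Pouyanne ont d\'etermin\'e la croissance des
branches extr\^emes et de la profondeur d'insertion de l'arbre-CGR d'une
suite markovienne. Nous d\'emontrons leurs th\'eor\`emes en comptant des
occurrences de mots, sans fonction g\'en\'eratrice et sans classer les mots
selon leurs chevauchements.
\end{abstract}

\maketitle

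\section{Introduction}\label{sec:intro}

Jeffrey's \emph{Chaos Game Representation} (CGR) \cite{Jeffrey} draws a DNA
sequence $U=U_1U_2\ldots$ in a square whose corners carry the four
nucleotides. At each step, a point moves halfway towards the corner of the
next letter. The nested dyadic squares around the $n$-th point thus spell out
the \emph{reversed prefix}
\[
W(n)=U_nU_{n-1}\ldots U_1 .
\]
C\'enac, Chauvin, Ginouillac and Pouyanne \cite{CCGP} store these words in a
digital search tree, the \emph{CGR-tree}. Identify a node with the word that
leads to it from the root. Then $\CT_0$ consists of the empty word, and
\begin{center}
\emph{$\CT_n$ is obtained by adding to $\CT_{n-1}$ the shortest prefix of
$W(n)$ not in $\CT_{n-1}$.}
\end{center}
Such a prefix exists, because the words of $\CT_{n-1}$ have fewer than $n$
letters. For example, the sequence $GAGCACA$ creates the nodes $G$, $A$, $GA$,
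$C$, $AC$, $CA$, $ACA$, in this order.

The main results of \cite{CCGP} concern a Markovian sequence. Divided by
$\ln n$, the lengths of the shortest and of the longest branch converge almost
surely (Theorem~\ref{th:branches} below), and the insertion depth and the
depth of a random node converge in probability (Theorem~\ref{th:depth}). The
limits are those that Pittel \cite{Pittel} had obtained for independent words.
The purpose of this paper is to prove both theorems in an elementary way.

The only earlier proof we know is that of \cite{CCGP}. It follows the growth
of each branch through the generating functions of waiting times of Robin and
Daudin \cite{RD}. It uses a bound on their radius of convergence, a law of
large numbers for martingales, estimates on the dilogarithm, and a count of
the words with many self-overlaps. None of these is needed here. We show
instead that a word of probability well above $1/n$ occurs often enough to be
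a node, and that a word of probability well below $1/n$ is unlikely to be
repeated. The hardest step of \cite{CCGP}, the upper bound on the longest
branch, becomes a union bound with two cases.

The ingredients have a history. The tree $\CT_n$ is the \emph{position heap}
of the text $U_n\ldots U_1$, in the sense of Ehrenfeucht, McConnell, Osheim
and Woo \cite{EMOW}, and Lemma~\ref{lem:count} is essentially theirs; see also
Kucherov \cite[Theorem~1]{Kucherov}. They use it to bound the height within a
factor~$2$. The idea of reaching the exact constant through words repeated a
large but fixed number of times comes from Szpankowski's $b$-suffix trees
\cite{Szpankowski}. The conditioning in Lemma~\ref{lem:copy} is known in the
study of recurrence times and maximal repetitions; see Kontoyiannis
\cite{Kontoyiannis} and D\k{e}bowski \cite[proof of Theorem~2]{Debowski}. Our
upper bound on the insertion depth is one half of the match length theorem of
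Wyner and Ziv \cite{WZ} and Ornstein and Weiss \cite{OW}, in the Markovian
case. Our contribution is to show that these simple tools suffice for the
CGR-tree. All that we use is proved below, except the Borel--Cantelli lemma,
Fekete's lemma and the ergodic theorem for finite Markov chains.

Section~\ref{sec:def} sets up the model and relates nodes to occurrences.
Section~\ref{sec:branches} treats the branches, with longest runs as a special
case, and Section~\ref{sec:depth} treats the insertion depth. The appendix
checks that the limiting constants are well defined.

\section{Assumptions and notations}\label{sec:def}

Let $U$ be a stationary Markov chain on an alphabet $\CA$ of $d$ letters, with
transition matrix $Q$ and invariant measure $p$. We assume that $Q$ is
irreducible and is not a permutation matrix. This covers the setting of
\cite{CCGP}, where $d=4$ and $Q^m$ converges to a positive limit. We extend
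the chain by a letter $U_0$, used only for conditioning, and put
$\CF_t=\sigma(U_0,\ldots,U_t)$.

The length of a word $w$ is $|w|$, and its prefix of length $k$ is $w^{(k)}$.
A word $w=w_1\ldots w_k$ \emph{occurs at time} $t\geq k$ if $W(t)^{(k)}=w$.
This event is denoted by $O_t(w)$, and its probability is
\[
p(w)=p(w_k)\,Q(w_k,w_{k-1})\cdots Q(w_2,w_1).
\]
The word is \emph{feasible} if $p(w)>0$. Let $\pmin(k)$ and $\pmax(k)$ be the
smallest and the largest probability of a feasible word of length $k$. The
constants of the theorems are
\[
h_+=\lim_{k\to\infty}\frac1k\ln\frac1{\pmin(k)},\qquad
h_-=\lim_{k\to\infty}\frac1k\ln\frac1{\pmax(k)},
\]
and the entropy rate $h$ of the chain, which satisfies
\begin{equation}\label{eq:h}
h=\lim_{k\to\infty}\frac1k\,\E\Bigl[\ln\frac1{p(W(k))}\Bigr]
 =\lim_{k\to\infty}\frac1k\ln\frac1{p(W(k))}\quad\text{a.s.}
\end{equation}
These limits exist and $0<h_-\leq h\leq h_+<\infty$
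(Appendix~\ref{sec:app}).

The length $\CL_n$ of the longest branch is the largest length of a word of
$\CT_n$. The length $\ell_n$ of the shortest branch is the largest $k$ such
that $\CT_n$ contains all feasible words of length $k$. It then contains the
shorter feasible words too, since $p(w)=\sum_{a\in\CA}p(wa)$ shows that every
feasible word has a feasible extension. Both $\ell_n$ and $\CL_n$ are
nondecreasing in $n$. (Measuring branches down to feasible external nodes adds
$1$ to each.) The insertion depth $D_n$ is the length of the word added at
time $n$. Finally, $M_n$ is the depth of a uniformly chosen non-root node of
$\CT_n$.

We need two consequences of the Markov property. For $|w|=k$, $t\geq0$ and
$j\geq1$,
\[
\PP\bigl(O_{t+j+k-1}(w)\mid\CF_t\bigr)=\frac{Q^j(U_t,w_k)}{p(w_k)}\,p(w).
\]
By irreducibility, $C=1/\min_a p(a)$ is finite and
$c=\min_{a,b}\max_{1\leq j\leq d}Q^j(a,b)$ is positive. Taking first $j=1$,
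and then the best $j\leq d$, we get
\begin{align}
\PP\bigl(O_t(w)\mid\CF_{t-k}\bigr)&\leq C\,p(w) &&(t\geq k),\label{eq:up}\\
\PP\bigl(w\text{ occurs at some time in }(t,t+k+d]\mid\CF_t\bigr)
&\geq c\,p(w) &&(t\geq0).\label{eq:low}
\end{align}

The tree itself enters through the following deterministic lemma.

\begin{lmm}\label{lem:count}
Let $k\geq1$ and $m\geq0$.
\begin{itemize}
\item[(i)] If a word $w$ of length $k$ occurs at $k$ distinct times $\leq n$,
then $w\in\CT_n$.
\item[(ii)] If a word $w$ of length $k+m$ belongs to $\CT_n$, then $w^{(k)}$
occurs at $m+1$ distinct times $\leq n$.
\end{itemize}
\end{lmm}

\begin{proof}
(i) Suppose that $w\notin\CT_n$. Whenever $w$ occurs at a time $t\leq n$, the
node added at time $t$ is a nonempty proper prefix of $w$. There are only
$k-1$ such prefixes, and each is added at most once.

(ii) The nodes $w^{(k)},\ldots,w^{(k+m)}$ were added at distinct times, and
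$w^{(k)}$ occurs at each of these times.
\end{proof}

\section{Length of the branches}\label{sec:branches}

\begin{thrm}[\cite{CCGP}]\label{th:branches}
\[
\frac{\ell_n}{\ln n}\tend{a.s.}\frac1{h_+}
\qquad\text{and}\qquad
\frac{\CL_n}{\ln n}\tend{a.s.}\frac1{h_-}.
\]
\end{thrm}

The proof rests on two lemmas, which will also give the insertion depth. The
first says that all likely words are nodes. The second bounds the probability
of a repetition, whether or not the two occurrences overlap.

\begin{lmm}\label{lem:likely}
Let $\delta>0$ and $1\leq k=k(n)=O(\ln n)$. With probability $1-O(1/n)$, the
tree $\CT_{n-1}$ contains every word $w$ of length $k$ such that
$p(w)\geq n^{\delta-1}$.
\end{lmm}

\begin{lmm}\label{lem:copy}
For all times $r,t$ with $k\leq r<t$, and all $x>0$,
\[
\PP\Bigl(W(t)^{(k)}=W(r)^{(k)}\ \text{ and }\ p\bigl(W(t)^{(k)}\bigr)\leq x
\Bigr)\leq Cx .
\]
\end{lmm}

\begin{proof}[Proof of Lemma~\ref{lem:likely}]
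In $\{1,\ldots,n-1\}$, choose $k$ disjoint intervals, each made of
\[
B=\Bigl\lfloor\frac{n-1}{k(k+d)}\Bigr\rfloor=n^{1-o(1)}
\]
consecutive windows of length $k+d$. If $w\notin\CT_{n-1}$, then by
Lemma~\ref{lem:count}(i) one of the intervals contains no occurrence time of
$w$. Applying \eqref{eq:low} window after window gives
\[
\PP(w\notin\CT_{n-1})\leq k\bigl(1-c\,p(w)\bigr)^B
\leq k\exp\bigl(-n^{\delta-o(1)}\bigr),
\]
uniformly over the words considered. There are at most $n$ of them, since
their probabilities add up to at most $1$. A union bound concludes.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:copy}]
The equality $W(t)^{(k)}=W(r)^{(k)}$ means that
\[
U_i=U_{i-(t-r)}\qquad\text{for }i=t-k+1,\ldots,t.
\]
Read in this order, these equations determine $U_{t-k+1},\ldots,U_t$ from
$U_1,\ldots,U_{t-k}$, because each right-hand side is either one of the latter
letters or a letter that has just been determined. So there is an
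$\CF_{t-k}$-measurable word $V$ of length $k$ such that the equality forces
$W(t)^{(k)}=V$. Our event is contained in $\{p(V)\leq x\}\cap O_t(V)$, whose
conditional probability given $\CF_{t-k}$ is at most $Cx$ by \eqref{eq:up}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:branches}]
Fix $0<\ep<1$ and let $n$ be large.

\step{Lower bounds.}
For $k=\lfloor(1-\ep)\ln n/h_+\rfloor$ we have $\pmin(k)=n^{-1+\ep+o(1)}$.
Lemma~\ref{lem:likely} with $\delta=\ep/2$ then applies to all feasible words
of length $k$, so that $\PP(\ell_n<k)=O(1/n)$. For
$k=\lfloor(1-\ep)\ln n/h_-\rfloor$ it applies in the same way to a word of
probability $\pmax(k)$, so that $\PP(\CL_n<k)=O(1/n)$.

\step{Upper bound for $\ell_n$.}
Let $k=\lfloor(1+\ep)\ln n/h_+\rfloor$, and fix a word of length $k$ and
probability $\pmin(k)$. If $\ell_n\geq k$, this word is a node, so it occurs
at some time $\leq n$. Hence
\[
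\PP(\ell_n\geq k)\leq n\,\pmin(k)=n^{-\ep+o(1)}.
\]

\step{Upper bound for $\CL_n$.}
Let $k=\lfloor(1+\ep)\ln n/h_-\rfloor$, $x=\pmax(k)=n^{-1-\ep+o(1)}$ and
$m=\lceil2/\ep\rceil$. If $\CL_n\geq k+m$, then by Lemma~\ref{lem:count}(ii)
some word $w$ of length $k$ occurs at times $t_0<\dots<t_m\leq n$. There are
two cases.

In the first case, two of these times are less than $k$ apart. There are at
most $nk$ such pairs of times, so by Lemma~\ref{lem:copy} this case has
probability at most $nk\cdot Cx$.

In the second case, $t_{i-1}\leq t_i-k$ for all $i$. For given $w$ and given
times, conditioning successively with \eqref{eq:up} bounds the probability of
$O_{t_0}(w)\cap\dots\cap O_{t_m}(w)$ by $p(w)(Cx)^m$. We sum over the at most
$n^{m+1}$ choices of times and over $w$, using $\sum_{|w|=k}p(w)=1$.

Altogether, since $m\ep\geq2$,
\[
\PP(\CL_n\geq k+m)\leq Cnkx+n(Cnx)^m\leq n^{-\ep+o(1)}+n^{-1+o(1)}.
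\]

\step{Conclusion.}
The four probabilities above are $O(n^{-\ep/2})$, hence summable along
$n=2^j$. As $m$ does not depend on $n$ and $\ep$ is arbitrary, the
Borel--Cantelli lemma gives both limits along this subsequence. They extend to
all $n$ because $\ell_n$ and $\CL_n$ are nondecreasing and
$\ln2^{j+1}/\ln2^j\to1$.
\end{proof}

\begin{rmrk}
The result of \cite{CCGP} on a single branch comes from the same argument. Let
$s$ be an infinite word with $\frac1k\ln(1/p(s^{(k)}))\to h(s)\in(0,\infty)$,
and let $X_n(s)$ be the largest $k$ such that $s^{(k)}\in\CT_n$. The two
bounds for $\ell_n$, applied to the single word $s^{(k)}$, give
$X_n(s)/\ln n\to1/h(s)$ a.s. If $s=vvv\ldots$ for a letter $v$ with
$Q(v,v)>0$, then $X_n(s)$ is the length of the longest run of $v$ in
$U_1\ldots U_n$, and $h(s)=\ln(1/Q(v,v))$.
\end{rmrk}

\section{Insertion depth}\label{sec:depth}

Almost surely $\ell_{n-1}+1\leq D_n\leq\CL_n$, with equality on the left when
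$\ell_n>\ell_{n-1}$ and on the right when $\CL_n>\CL_{n-1}$. As noted in
\cite{CCGP}, Theorem~\ref{th:branches} therefore shows that $D_n/\ln n$ has
lower limit $1/h_+$ and upper limit $1/h_-$ almost surely. So when $h_-<h_+$,
the next statement about $D_n$ cannot hold almost surely.

\begin{thrm}[\cite{CCGP}]\label{th:depth}
\[
\frac{D_n}{\ln n}\tend{P}\frac1h
\qquad\text{and}\qquad
\frac{M_n}{\ln n}\tend{P}\frac1h .
\]
\end{thrm}

\begin{proof}
Fix $0<\ep<1$ and let $k=\lfloor(1\pm\ep)\ln n/h\rfloor$. By construction,
$D_n>k$ if and only if $W(n)^{(k)}\in\CT_{n-1}$. By stationarity $W(n)^{(k)}$
has the law of $W(k)$, so \eqref{eq:h} gives
\begin{equation}\label{eq:typical}
\frac{\ln p\bigl(W(n)^{(k)}\bigr)}{\ln n}\tend{P}-(1\pm\ep).
\end{equation}

\step{Lower bound.}
Take the minus sign. Lemma~\ref{lem:likely} holds for all likely words at
once, so it applies to the random word $W(n)^{(k)}$. With \eqref{eq:typical},
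\[
\PP(D_n\leq k)\leq
\PP\Bigl(p\bigl(W(n)^{(k)}\bigr)<n^{-1+\ep/2}\Bigr)+O(1/n)\longrightarrow0.
\]

\step{Upper bound.}
Take the plus sign and $x=n^{-1-\ep/2}$. If $D_n>k$, then $W(n)^{(k)}$ is a
node of $\CT_{n-1}$, so it equals $W(r)^{(k)}$ for some $k\leq r<n$. Summing
Lemma~\ref{lem:copy} over $r$ and using \eqref{eq:typical},
\[
\PP(D_n>k)\leq\PP\Bigl(p\bigl(W(n)^{(k)}\bigr)>x\Bigr)+Cnx\longrightarrow0.
\]

\step{Random node.}
The variable $M_n$ has the law of $D_I$, where $I$ is uniform on
$\{1,\ldots,n\}$ and independent of $U$. In probability, $I\to\infty$ and
$\ln I/\ln n\to1$. The result for $D_n$ thus gives the result for $M_n$.
\end{proof}

\appendix
\section{The constants $h_+$, $h_-$ and $h$}\label{sec:app}

The facts below are standard (see \cite{Pittel}); we include them for
completeness.

Let $q$ be the smallest positive entry of $Q$. If the concatenation $vw$ is
feasible and $a$ is the last letter of $v$, then
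$p(vw)=p(v)p(w)Q(w_1,a)/p(a)$, so that
\[
q\,p(v)p(w)\leq p(vw)\leq C\,p(v)p(w).
\]
The sequences $\ln(C\pmax(k))$ and $-\ln(q\,\pmin(k))$ are therefore
subadditive. By Fekete's lemma, the limits $h_-$ and $h_+$ exist.

If $d$ consecutive transitions all had probability $1$, they would contain a
cycle that the chain cannot leave, and the irreducible matrix $Q$ would be a
permutation matrix. Hence, if $\rho$ is the largest entry of $Q$ that is less
than $1$, every feasible word $w$ of length $k$ satisfies
\[
q^{k-1}/C\leq p(w)\leq\rho^{\lfloor(k-1)/d\rfloor}.
\]
This gives $h_->0$ and $h_+<\infty$.

Finally,
\[
\ln p(W(k))=\ln p(U_1)+\sum_{i=1}^{k-1}\ln Q(U_i,U_{i+1}).
\]
Stationarity and the ergodic theorem for irreducible finite chains give the
two limits in \eqref{eq:h}, with $h=-\sum_{a,b}p(a)Q(a,b)\ln Q(a,b)$. Since
$\pmin(k)\leq p(W(k))\leq\pmax(k)$ a.s., we have $h_-\leq h\leq h_+$. The
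definition of $h$ in \cite{CCGP} is written with $U^{(k)}$ in place of $W(k)$.
That word is to be read in reverse, as it is in the proof given there.

\end{document}
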